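\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in]{geometry}
\def\R{\mathbb R}
\def\cR{\mathcal R}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\def\cD{\mathcal D}
\def\fm{\mathfrak m}
\def\p{\partial}
\def\eps{\varepsilon}
\def\wh{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact asymptotics of stratified IPM flows]{Exact decay rates and asymptotic profile\\ for the stable IPM equation in $\mathbb R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible porous media (IPM) equation in the plane, near the linear stable stratification, for perturbations in $H^s$ with $s>2$. In every norm $H^r$, $0\le r\le s$, we give a necessary and sufficient condition on the datum for decay at the rate $t^{-\gamma}$. The criterion is valid exactly when $\gamma<\frac34$, or $\gamma=\frac34$ and $r\le s-\frac32$. For localized data we find the self-similar profile of the solution and the exact constants in the rates $t^{-1/4}$, $t^{-3/4}$, $t^{-5/4}$ of the density and the two velocity components. The stability theorem also has a version without smallness: every solution converges to equilibrium in $H^s$, or blows up, or grows at least algebraically along a sequence of times.

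The proofs rest on an energy inequality with angular weights in isopycnal coordinates, which is used both forward and backward in time.
\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$ of a fluid seeping through a porous medium under gravity obeys
\begin{equation}\tag{IPM}
\p_t\rho+u\cdot\nabla\rho=0,\qquad u=-\nabla P-(0,\rho),\qquad \operatorname{div}u=0 .
\end{equation}
We work on $\R^2$ and write $\rho=1-x_2+b$. With $\cR_j=(-\Delta)^{-1/2}\p_j$ and $\cR^\perp=(-\cR_2,\cR_1)$, the system becomes
\begin{equation}\label{ipm}
\p_tb+u\cdot\nabla b=u_2,\qquad u=\cR^\perp\cR_1b .
\end{equation}
We denote by $\theta$ both the symbol $|\xi_1|/|\xi|$ and its Fourier multiplier. Then $u_2=-\theta^2b$, $|\wh u|=\theta|\wh b|$, and the linearized flow is $S(t)=e^{-t\theta^2}$.

Bianchini, Crin-Barat, Shou and Wang \cite[Theorem 1.1]{BCSW} proved that small data in $H^s$, $s>2$, give global solutions with
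\begin{equation}\label{bound}
\sup_{t\ge0}\|b(t)\|_{H^s}^2+\int_0^\infty\|\cR_1b(t)\|_{H^s}^2\,dt\le C_s\|b_0\|_{H^s}^2 .
\end{equation}
When in addition $b_0\in W^{4,1}$, they bounded the $H^2$ norms of $b,u_1,u_2$ by $t^{-1/4},t^{-3/4},t^{-5/4}$.

\smallbreak
\textbf{The goal of this work.} We determine which data decay at which rate, up to the top norm $H^s$. For localized data we replace the upper bounds by exact limits. We also remove the smallness assumption from the convergence to equilibrium.

\smallbreak
\textbf{Difficulties.} The rate depends on the mass of the solution near $\{\xi_1=0\}$, and the nonlinearity feeds this region. In fact $S(t)b_0$ predicts the wrong rate in general (Remark \ref{rem:euler}). Rates faster than $t^{-1/4}$ require weights in $\theta$ that are not square integrable, so that the weighted spaces are not algebras. In the top norm, no derivative can be lost.

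\smallbreak
\textbf{New ideas and strategy.} We use the isopycnal coordinates of \cite{BCSW}. If $\p_2b<1$, the level set $\{\rho(t)=1-y_2\}$ is a graph $x_2=y_2+h(t,x_1,y_2)$, where
\begin{equation}\label{defh}
h(t,y)=b\bigl(t,y_1,y_2+h(t,y)\bigr).
\end{equation}
The function $\p_th$ is a horizontal derivative, which gains one power of $\theta$. We combine this gain with a second weight for the velocity, adapted at each time to the size of the dissipation. The result is a two-sided comparison between $b(t)$ and $S(t)h_0$, where $h_0=h(0)$.

\smallbreak
\textbf{Main result in Sobolev spaces.} Write $L^1_h(H^k_v)=L^1(\R_{x_1};H^k(\R_{x_2}))$.

\begin{theorem}\label{main}
Let $s>2$. There is $\delta_s>0$ such that, if $\|b_0\|_{H^s}\le\delta_s$, the solution of \eqref{ipm} is global, satisfies \eqref{bound}, and has the following properties for every $r\in[0,s]$.

\textup{(i)} Suppose that
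\begin{equation}\label{range}
0<\gamma<\tfrac34,\qquad\text{or}\qquad \gamma=\tfrac34\ \text{ and }\ r\le s-\tfrac32 .
\end{equation}
Then the estimates
\begin{equation}\label{rates}
\|b(t)\|_{H^r}=O(t^{-\gamma}),\qquad \|u_1(t)\|_{H^r}=O(t^{-\gamma-\frac12}),\qquad \|u_2(t)\|_{H^r}=O(t^{-\gamma-1})
\end{equation}
hold if and only if
\begin{equation}\label{cone}
\sup_{0<\lambda\le1}\lambda^{-4\gamma}\int_{|\xi_1|\le\lambda|\xi|}(1+|\xi|^2)^r|\wh{h_0}(\xi)|^2\,d\xi<\infty .
\end{equation}
For every $\gamma>0$ outside \eqref{range}, this equivalence fails for some arbitrarily small data.

\textup{(ii)} Suppose that $b_0\in L^1_h(H_v^{r+1/2})$. Set $m(y_2)=\int_\R h_0(y_1,y_2)\,dy_1$ and $\mathcal M_r=(8\pi)^{-1/4}\||\p_2|^{1/2}m\|_{H^r(\R)}$. Then, as $t\to\infty$,
\begin{equation}\label{limits}
t^{\frac14}\|b(t)\|_{H^r}\to\mathcal M_r,\qquad t^{\frac34}\|u_1(t)\|_{H^r}\to\tfrac12\mathcal M_r,\qquad t^{\frac54}\|u_2(t)\|_{H^r}\to\tfrac{\sqrt3}4\mathcal M_r .
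\end{equation}
\end{theorem}

Since $W^{4,1}\subset L^1_h(H^3_v)$, the case $r=2$ of (ii) contains \cite[Theorem 1.1]{BCSW}. It shows that the rates found there are attained precisely when $m\not\equiv0$. Section \ref{sec:main} gives the statements for large solutions.

\section{Previous results}

\subsection{Stability near the linear profile}
Elgindi \cite{E} proved stability on $\R^2$, with the three rates above, for small data in $H^{20}\cap W^{4,1}$. The regularity was lowered to $s>3$ by Bianchini, Crin-Barat and Paicu \cite{BCP} and by Jo and Kim \cite{JK}. The latter also obtained $\|u\|_{H^s}\lesssim t^{-1/2}$ and $\|\nabla u_2\|_{H^{s-1}}\lesssim t^{-1}$ without localization. The range $s>2$ was reached in \cite{BCSW}, with smallness only in $\dot B^2_{2,1}$, and independently by Li and Li \cite{LL}. Li and Li also proved that small solutions tend to zero in $H^s$, without a rate. The equation is ill-posed in $H^2$ \cite{BCM}, and Kiselev and Yao \cite{KY} proved growth of Sobolev norms for several classes of data.

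\subsection{Large-time behavior}
In \cite[Theorem 3.4]{BCSW}, the space $W^{4,1}$ is replaced by an anisotropic Besov condition on $h_0$, which implies \eqref{cone} with $r=2$, $\gamma=\frac14$. The lower bounds in \cite{BCSW,JK} concern the linearized equation. In horizontally periodic domains, the limit state is the stratified rearrangement of the datum; see \cite{P,BJPW}, and \cite{DGL} for the Stokes-transport system. The function $m$ plays the corresponding role in the plane.

Our model for Theorem \ref{main}(i) is the Navier--Stokes theory, where Wiegner's theorem \cite{W} and Skal\'ak's converse \cite{Sk} compare the energy with that of the heat flow; see also \cite{Br}. Our time-dependent weights are a variant of Schonbek's Fourier splitting \cite{Sc}.

\subsection{Plan of the paper and notation}
Sections \ref{sec:main} and \ref{sec:strategy} contain the statements and an outline. Section \ref{sec:tools} collects the Fourier tools. The a priori estimates occupy Sections \ref{sec:euler} and \ref{sec:iso}, and the decay results are proved in Sections \ref{sec:lin} and \ref{sec:nonlin}.

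We fix $s>2$. We write $\|\cdot\|_r$ and $|\cdot|_r$ for the norms of $H^r$ and $\dot H^r$, with $\|f\|_r^2=(2\pi)^{-2}\int\jb\xi^{2r}|\wh f|^2$ and $\wh f(\xi)=\int e^{-ix\cdot\xi}f$. Symbols are identified with their multipliers, $\Lambda=|\xi|$ and $\theta_\xi=\theta(\xi)$.

We use the classical local theory (see \cite{CGO} and \cite[Section 7]{BCSW}): each $b_0\in H^s$ has a unique maximal solution $b\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$, and $\|b\|_s$ is unbounded if $T^*<\infty$. It satisfies
\begin{equation}\label{energy}
\frac{d}{dt}\|b\|_0^2=-2\|u\|_0^2\ge-2\|b\|_0^2 .
\end{equation}
No earlier global result is used in the proofs.

\section{Main results}\label{sec:main}

We call a solution \emph{bounded} if $T^*=\infty$ and $\sup_t\|b(t)\|_s<\infty$. We call it \emph{monotone} if $\p_2b(t,x)<1$ for all $t$ and $x$.

\subsection{Global stability}

\begin{theorem}[Convergence or growth]\label{dich}
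There are $c,q>0$, depending only on $s$, such that the following holds for every $b_0\in H^s$.

\textup{(a)} If $\|u(0)\|_0\le c(1+\|b_0\|_s)^{-q}$, the solution is bounded and monotone, and \eqref{bound} holds.

\textup{(b)} In general, exactly one of the following occurs:
\begin{enumerate}
\item[(I)] $\int_0^{T^*}(1+\|b(t)\|_s)^{-2q}\,dt<\infty$;
\item[(II)] $T^*=\infty$ and $\|b(t)\|_s+t^{1/2}\|u(t)\|_s+t\|u_2(t)\|_s\to0$.
\end{enumerate}
In particular, every bounded solution satisfies \textup{(II)}.
\end{theorem}

\begin{remark}
In case (I), either $T^*<\infty$ or $\limsup t^{-1/(2q)}\|b(t)\|_s=\infty$. This case occurs whenever $\rho_0$ has a critical point, because critical points are transported. The exponent $q$ is not optimized.
\end{remark}

\subsection{Time-decay estimates}

\begin{theorem}[Comparison with the linear flow]\label{comp}
Let $b$ be a bounded monotone solution, $0\le r\le s$ and $0<\sigma<\frac32$. For all $T\ge1$ and $t\ge0$,
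\begin{gather}
\int_0^T(1+\tau)^{\sigma-1}\|b(\tau)\|_r^2\,d\tau\simeq\int_0^T(1+\tau)^{\sigma-1}\|S(\tau)h_0\|_r^2\,d\tau,\label{two}\\
t^{1/2}\|u(t)\|_r+t\|u_2(t)\|_r\lesssim\|b(t/2)\|_r .\label{smooth}
\end{gather}
The constants may depend on the solution. They depend only on $s,\sigma$ if $\|b_0\|_s$ is small in terms of $s,\sigma$. Under \eqref{range}, the estimates \eqref{rates}, the first of them alone, and \eqref{cone} are equivalent.
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
\textup{(a)} There are data, arbitrarily small in $H^s$, such that $\|S(t)h_0\|_s$ decays exponentially and $\liminf t^{3/4}\|b(t)\|_0>0$. In particular, \eqref{two} fails for $\sigma\ge\frac32$.

\textup{(b)} If $s-\frac32<r\le s$, there are data, arbitrarily small in $H^s$, such that $\|S(t)h_0\|_r=O(t^{-3/4})$ and $t^{3/4}\|b(t)\|_r\to\infty$.
\end{theorem}

For $b_0\in H^s\cap L^1_h(L^2_v)$, define for almost every $z$ the signed area
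\begin{equation}\label{casimir}
m(z)=\int_{\R^2}\bigl(\mathbf 1_{\{\rho_0(x)>1-z\}}-\mathbf 1_{\{x_2<z\}}\bigr)\,dx .
\end{equation}
It equals $\int h_0(y_1,z)\,dy_1$ when $\p_2b_0<1$. Define $B_t$ by
\[
\wh{B_t}(\xi)=e^{-t\xi_1^2/\xi_2^2}\,\wh m(\xi_2),\qquad\text{so that}\qquad B_t(x)=t^{-1/2}B_1(x_1/\sqrt t,x_2).
\]

\begin{theorem}[Asymptotic profile]\label{prof}
Let $b$ be a bounded solution. Assume either that
\begin{enumerate}
\item[(a)] $b$ is monotone, $0\le r\le s$ and $b_0\in L^1_h(H_v^{r+1/2})$; or that
\item[(b)] $\jb xb_0\in L^2$ and $0\le r<\frac{s-1}2$.
\end{enumerate}
Then \eqref{limits} holds, and $\|\cR_1^j(b(t)-B_t)\|_r=o(t^{-\frac14-\frac j2})$ for $j=0,1,2$.
\end{theorem}

Case (b) allows the level curves to overturn. Theorem \ref{main} follows from these four theorems and Lemma \ref{lin}(i).

\begin{remark}[The role of $h_0$]\label{rem:euler}
Let $b_0\ne0$ be small, with $\wh{b_0}\in C_c^\infty(\{\xi_1\ne0\})$. Then $S(t)b_0$ decays exponentially. However, $\int zm(z)\,dz=\int(x_2b_0-\frac12b_0^2)\,dx=-\frac12\|b_0\|_0^2\neq0$, so $\|b(t)\|_0\simeq t^{-1/4}$. Hence $h_0$ cannot be replaced by $b_0$ in \eqref{cone}.
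\end{remark}

\section{Proof strategy}\label{sec:strategy}
\begin{itemize}
\item In the original variables, we symmetrize the energy identities for $b$ and $\theta^2b$. This gives a Lyapunov functional for $u_2$, the criterion in Theorem \ref{dich}(a), and \eqref{smooth}. By \eqref{energy}, every solution outside case (I) meets the criterion at some time.
\item In isopycnal coordinates, we prove a weighted energy inequality for all angular weights that grow at most like $\theta^{-1-\kappa}$, where $\kappa<\frac12$ (Proposition \ref{key}). One power of $\theta$ comes from the conservative form of the equation. The other half comes from Cauchy--Schwarz in the horizontal frequency.
\item Two choices of time-dependent weight give the two sides of \eqref{two}.
\item An additional radial weight removes the high frequencies. Duhamel's formula then gives the profile. Its first nonlinear term has size $t^{-3/4}$ and yields the counterexamples.
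\end{itemize}

\section{Anisotropic norms and product estimates}\label{sec:tools}

Fix $\nu\in(0,\frac12)$ with $s_1:=(s-1)(1-\nu)>1$, and let $0\le\kappa<\frac12$. Set
\[
\|g\|_\cA=\|\wh g\|_{L^1}+\bigl\||\xi_1|^{1/2}\wh g\bigr\|_{L^2_{\xi_1}(L^1_{\xi_2})},\qquad [f]=\|\Lambda f\|_\cA .
\]
Note that $\|\nabla f\|_{L^\infty}\le[f]$.

\begin{lemma}\label{low}
We have
\begin{gather}
\|g\|_\cA\lesssim\|g\|_{s-1}^{1-\nu}\|\p_1g\|_0^\nu\le\|g\|_{s-1},\label{interp}\\
\Bigl\|\int\Bigl(1+\frac{|\beta_1|}{|\xi_1|}\Bigr)^\kappa|\wh g(\beta)|\,|F(\xi-\beta)|\,d\beta\Bigr\|_{L^2_\xi}\lesssim\|g\|_\cA\|F\|_{L^2}.\label{young}
\end{gather}
\end{lemma}

\begin{proof}
Let $G(\xi_1)=\|\wh g(\xi_1,\cdot)\|_{L^1}$ and $G_0(\xi_1)=\||\xi_1|^\nu\jb\xi^{s_1}\wh g\|_{L^2_{\xi_2}}$. H\"older's inequality bounds $\|G_0\|_{L^2}$ by a multiple of the middle term in \eqref{interp}. Cauchy--Schwarz gives $G\lesssim|\xi_1|^{-\nu}\jb{\xi_1}^{1/2-s_1}G_0$. The factor in front of $G_0$ belongs to $L^2$, and it is bounded after multiplication by $|\xi_1|^{1/2}$. This proves \eqref{interp}.

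For \eqref{young}, apply Young's inequality in the vertical variable. By duality it remains to estimate
\[
\iint(1+|\beta_1|/|\xi_1|)^\kappa G(\beta_1)f_1(\xi_1-\beta_1)f_2(\xi_1)\,d\beta_1d\xi_1
\]
for $f_1,f_2\ge0$ of norm one in $L^2(\R)$. The region $|\xi_1|\ge|\beta_1|$ contributes at most $2\|G\|_{L^1}$. By Cauchy--Schwarz, the rest contributes at most
\[
\Bigl(\iint_{|\xi_1|\le|\beta_1|}(2|\beta_1|/|\xi_1|)^{2\kappa}G(\beta_1)^2\Bigr)^{1/2}\lesssim\||\beta_1|^{1/2}G\|_{L^2}.\qedhere
\]
\end{proof}

We use \eqref{young} together with the following observation:
\begin{equation}\label{ratio}
\xi=\alpha+\beta,\quad|\beta|\le2|\alpha|\quad\Longrightarrow\quad|\xi|\le3|\alpha|,\quad\frac{\theta_\alpha}{\theta_\xi}\le3\Bigl(1+\frac{|\beta_1|}{|\xi_1|}\Bigr).
\end{equation}

\begin{lemma}\label{alg}
The space $\cH$ of complex functions with $\|f\|_\cH=\|\theta^{-\kappa}f\|_{s-1}<\infty$ is a Banach algebra, and $\|\p_1f\|_\cH\le\|f\|_s$. If $f\in\cH$ is real, then $1-if$ is invertible in $\mathbb C\oplus\cH$.
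\end{lemma}

\begin{proof}
The bound on $\p_1f$ is immediate. By \eqref{ratio} and Lemma \ref{low},
\[
\|fg\|_\cH\lesssim\|f\|_\cH\|g\|_{s-1}+\|g\|_\cH\|f\|_{s-1}.
\]
We now use Brandenburg's argument \cite{Bb}. Take $n$th roots in
\[
\|f^{2n}\|_\cH\lesssim\|f^n\|_\cH\|f^n\|_{s-1},\qquad\|f^{2n}\|_{s-1}\lesssim\|f^n\|_{s-1}\|f\|_{L^\infty}^n .
\]
It follows that the spectral radius of any $f$ in $\cH$ is at most $\|f\|_{L^\infty}$. As $\cH$ contains the Schwartz class, each character of $\cH$ extends to $C_0(\R^2)$, and so is a point evaluation. Real functions therefore have real spectrum.
\end{proof}

We need three classes of positive, locally Lipschitz weights.
\begin{itemize}
\item An \emph{angular weight} is a bounded function $w$ on $(0,1]$ with $|zw'(z)|\le8w(z)$ and
\[
\tfrac18w(z')\le w(z)\le8(z'/z)^{1+\kappa}w(z')\qquad(z\le z').
\]
It acts as the multiplier $w(\theta)$.
\item A \emph{radial weight} is a function $\fm$ of $\varrho=|\xi|$ with $\fm(0)=1$ and $0\le\fm'\le(s+1)\fm/(1+\varrho)$. We set $\|f\|_\fm=\|\fm f\|_0$. The truncations $\min(\fm,n)$, $n\ge1$, are again radial weights.
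\item An \emph{envelope} is an unbounded radial weight $\ell$ with $\ell'\le\ell/(1+\varrho)$.
\end{itemize}
The minimum of two envelopes is an envelope. A compact subset of $H^r$ or $\cH$ has uniformly small Fourier tails, so it stays bounded after multiplication by a suitable envelope.

\begin{lemma}[The weight for the velocity]\label{vw}
For an angular weight $w$ and $\mu>0$, set
\[
v(z)=\sup_{z\le z'\le1}\frac{z'w(z')}{z'+\mu}.
\]
Then $zw(z)/(z+\mu)\le v(z)\le8w(z)$. If $\xi=\alpha+\beta$ and $|\beta|\le2|\alpha|$, then, with an absolute constant,
\begin{equation}\label{vpoint}
v(\theta_\xi)\lesssim v(\theta_\alpha)\Bigl(1+\frac{|\beta_1|}{|\xi_1|}\Bigr)^\kappa\Bigl(1+\frac{\min(\theta_\alpha,\theta_\beta)}\mu\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear, and $v$ is nonincreasing. For $z\le z''\le z'$ we have $z''w(z'')\le8(z'/z)^\kappa z'w(z')$. Hence
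\begin{equation}\label{vgrow}
v(z)\le8(z'/z)^\kappa\,\frac{z'+\mu}{z+\mu}\,v(z')\qquad(z\le z').
\end{equation}
If $\theta_\xi\ge\theta_\alpha/6$, this gives $v(\theta_\xi)\le v(\theta_\alpha/6)\lesssim v(\theta_\alpha)$. Otherwise $|\xi_1|<|\alpha_1|/2$, so $|\beta_1|\ge|\alpha_1|/2$ and $\theta_\alpha\le4\theta_\beta$. Then \eqref{vpoint} follows from \eqref{vgrow} and \eqref{ratio}.
\end{proof}

\section{A priori estimates in the original variables}\label{sec:euler}

\subsection{Two energy inequalities}

\begin{lemma}\label{eul}
For $0\le r\le s$, every solution satisfies, for almost every $t$ and with $C_0=C_0(s)$,
\begin{align}
\tfrac12\tfrac d{dt}|b|_r^2+|\theta b|_r^2&\le C_0[b]\,|\theta b|_r^2+C_0[\theta^2b]\,|b|_r^2,\label{E0}\\
\tfrac12\tfrac d{dt}|\theta^2b|_r^2+|\theta^3b|_r^2&\le C_0\bigl([b]+\mathbf 1_{r<1}|b|_2\bigr)|\theta^3b|_r^2+C_0\mathbf 1_{r\ne1}[\theta^3b]\,|b|_r|\theta^3b|_r .\label{E2}
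\end{align}
\end{lemma}

\begin{proof}
Let $M=|\xi|^{2r}\theta^{2j}$ with $j\in\{0,2\}$. We estimate $|\langle u\cdot\nabla b,Mb\rangle|$. The symbol bounds below hold, with the same right-hand sides, when $|\xi|$ is replaced by $\min(|\xi|,n)$ in $M$. The computation is justified by integrating the truncated identity in time and letting $n\to\infty$.

Put $p_\zeta=\zeta_1/|\zeta|^2$, so that $\wh u(\zeta)=(\zeta_2,-\zeta_1)p_\zeta\wh b(\zeta)$. Up to a constant, the pairing is the integral of $(\zeta\wedge\eta)p_\zeta M_\xi\,\wh b(\zeta)\wh b(\eta)\wh b(\xi)$ over $\zeta+\eta+\xi=0$. On this set, $\zeta\wedge\eta$ is alternating in the three frequencies. We may thus replace the symbol by $\Sigma/6$, where
\[
\Sigma=(\zeta\wedge\eta)\bigl[p_\zeta(M_\xi-M_\eta)+(p_\xi M_\eta-p_\eta M_\xi)+M_\zeta(p_\eta-p_\xi)\bigr]=:\Sigma_1+\Sigma_2+\Sigma_3 .
\]
By symmetry, assume that $\zeta$ is the shortest frequency and $\theta_\eta\le\theta_\xi$. Set $K=|\zeta|$, $N=|\xi|\simeq|\eta|$ and $\Theta=\theta_\zeta+\theta_\eta$. The triangle inequality gives
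\begin{equation}\label{geo}
|\zeta\wedge\eta|\lesssim KN\Theta,\qquad\theta_\xi-\theta_\eta\le\frac KN\Theta,\qquad\theta_\xi\le2\Theta,\qquad K\theta_\zeta\le3N\theta_\xi .
\end{equation}
Moreover, $|p_\zeta|=\theta_\zeta/K$ and $|p_\eta|+|p_\xi|\lesssim\theta_\xi/N$.

For $j=0$, we have $|M_\xi-M_\eta|\lesssim KN^{2r-1}$. Hence
\[
|\Sigma|\lesssim KN^{2r}\Theta^2\lesssim KN^{2r}(\theta_\zeta^2+\theta_\eta\theta_\xi).
\]
Young's inequality, with the factor at $\zeta$ in $L^1$, gives \eqref{E0}.

For $j=2$, we have $|M_\xi-M_\eta|\lesssim KN^{2r-1}\theta_\xi^3\Theta$. Hence $|\Sigma_1|+|\Sigma_2|\lesssim KN^{2r}\theta_\xi^3\Theta^3$, while $|\Sigma_3|\lesssim K^{2r+1}\Theta\theta_\zeta^4\theta_\xi$. Distinguishing $\theta_\zeta\le\theta_\xi$ from $\theta_\zeta>\theta_\xi$, we get
\[
|\Sigma|\lesssim KN^{2r}\theta_\eta^3\theta_\xi^3+KN^{2r}\theta_\zeta^3\theta_\xi^3+K^{2r+1}\theta_\zeta^5\theta_\xi .
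\]
The first term contributes $[b]|\theta^3b|_r^2$, and the second $[\theta^3b]|b|_r|\theta^3b|_r$. If $r=1$, we instead put the factor at $\eta$ in $L^1$ in the second term, and it contributes $[b]|\theta^3b|_1^2$. If $r\ge1$, the third term is bounded by a multiple of the second, by \eqref{geo}. If $r<1$, it is at most
\[
(K^r\theta_\zeta^3)\,N^2\,(N^r\theta_\xi^3)\,k(\zeta,\xi),\qquad k=\frac{\zeta_1^2}{|\zeta|\,\xi_1^2}\mathbf 1_{|\zeta_1|\le3|\xi_1|}.
\]
Since $\int k^2d\zeta=\pi\xi_1^{-4}\int_{|\zeta_1|\le3|\xi_1|}|\zeta_1|^3d\zeta_1\lesssim1$, Cauchy--Schwarz bounds its contribution by $|b|_2|\theta^3b|_r^2$.
\end{proof}

\subsection{Proof of Theorem \ref{dich}(a)}
Let $R=1+\|b_0\|_s$ and $\eps=\|u(0)\|_0\in(0,1]$. The letter $P$ denotes quantities of the form $CR^C$ with $C=C(s)$. Consider an interval $[0,T]$ on which
\begin{equation}\label{boot}
\|b\|_s\le2C_1R,\qquad[b]\le c_0:=\min\bigl(\tfrac12,\tfrac1{8C_0}\bigr),
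\end{equation}
where $C_1=C_1(s)\ge1$ is fixed in Step 3. Time integrals below are restricted to $[0,T]$.

\emph{Step 1. Smallness.} By \eqref{E2} with $r=1$,
\begin{equation}\label{r1}
\tfrac d{dt}|\theta^2b|_1^2+|\theta^3b|_1^2\le0 .
\end{equation}
Thus $|\theta^2b|_1\le|\theta^2b_0|_1\le(\eps R)^{1/2}$. By \eqref{interp} and H\"older's inequality,
\[
[b]\lesssim\|b\|_s^{1-\nu}|\theta b|_2^\nu,\qquad|\theta b|_2^2\le|b|_2\,|b|_s^{\frac1{s-1}}|\theta^2b|_1^{\frac{s-2}{s-1}} .
\]
So, for some $d=d(s)>0$,
\begin{equation}\label{small}
[\theta^2b]\le[b]\le P\eps^d .
\end{equation}
At $t=0$ this bound does not use \eqref{boot}.

\emph{Step 2. A Lyapunov functional.} Put $D_*=|\theta^3b|_1^2+|\theta^3b|_s^2$. By \eqref{interp}, $[\theta^3b]\lesssim D_*^{(1-\nu')/2}|\theta^3b|_1^{\nu'}$ with $\nu'=\nu\frac{s-2}{s-1}$. Then \eqref{E2} with $r=s$ and Young's inequality give
\[
\tfrac d{dt}|\theta^2b|_s^2+|\theta^3b|_s^2\le(A-1)|\theta^3b|_1^2
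\]
for a constant $1\le A\le P$. By \eqref{r1}, the function $L=|\theta^2b|_s^2+A|\theta^2b|_1^2$ satisfies $L'+D_*\le0$. Moreover,
\begin{equation}\label{hold}
|\theta^2f|_r\le|f|_r^{1/3}|\theta^3f|_r^{2/3},
\end{equation}
so $L^{3/2}\le PD_*$. It follows that
\begin{equation}\label{Ldec}
\int_t^TD_*\le L(t)\le P(1+t)^{-2}.
\end{equation}
By \eqref{interp}, $[\theta^2b]\lesssim L^{(1-\nu)/2}D_*^{\nu/2}$. H\"older's inequality in time gives $\int_t^{2t}[\theta^2b]\le Pt^{-\nu/2}$ for $t\ge1$. We use this for $t\ge\eps^{-d/2}$, and \eqref{small} for earlier times:
\[
\int_0^T[\theta^2b]\,dt\le P\bigl(\eps^{d/2}+\eps^{d\nu/4}\bigr).
\]

\emph{Step 3. Closure.} If $\eps\le cR^{-q}$, with $c$ small and $q$ large, this integral is at most $1$ and $[b]\le c_0/2$. Gronwall's lemma in \eqref{E0}, with $r=0$ and $r=s$, gives \eqref{bound} on $[0,T]$. Its constant depends only on $s$ and $C_0$, and we call it $C_1^2$. Both bounds in \eqref{boot} are improved, so they hold for all time. Finally, $\|\nabla b\|_{L^\infty}\le\frac12$. \qed

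\subsection{Bounded solutions}\label{sec:bdd}
By \eqref{energy}, $\int_0^{T^*}\|u\|_0^2<\infty$. If (I) fails, the hypothesis of Theorem \ref{dich}(a) therefore holds at some time $t_0$. This applies in particular to every bounded solution. The preceding proof, started at $t_0$, gives for such a solution
\begin{equation}\label{facts}
\begin{gathered}
\|\nabla u_2(t)\|_{s-1}^2+\int_t^\infty D_*\lesssim(1+t)^{-2},\qquad\|\nabla u(t)\|_{s-1}\lesssim(1+t)^{-1/2},\\
\int_0^\infty\|u\|_s^2\,dt<\infty,\qquad\|b(t')\|_r\lesssim\|b(t)\|_r\quad(t\le t',\ 0\le r\le s).
\end{gathered}
\end{equation}
The second bound follows from the first and $\|\nabla u\|_{s-1}^2\le\|\nabla b\|_{s-1}\|\nabla u_2\|_{s-1}$. The last one follows from \eqref{E0}. For small $\|b_0\|_s$ we have $t_0=0$, and the constants depend only on $s$.

\section{Weighted estimates in isopycnal coordinates}\label{sec:iso}

In this section $b$ is a nonzero bounded monotone solution.

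\begin{proposition}\label{key}
Let $0\le\kappa<\frac12$. There are $a\in L^1(0,\infty)$ and an envelope $\ell_*$ such that
\begin{equation}\label{keyineq}
\bigl|\langle\p_th+\theta^2h,\fm^2w^2h\rangle\bigr|\le\tfrac12\|\theta wh\|_\fm^2+a(t)\|wh\|_\fm^2
\end{equation}
for all $t\ge0$, all angular weights $w$, and all bounded radial weights $\fm$ satisfying
\begin{equation}\label{restr}
\fm\le(1+\varrho)^s\ell_* .
\end{equation}
If $\|b_0\|_s$ is small in terms of $s,\kappa$, then \eqref{restr} is not needed and $\|a\|_{L^1}\le C(s,\kappa)$.
\end{proposition}

The proof has five steps. We write $\cE=\|wh\|_\fm$ and $\cD=\|\theta wh\|_\fm$.

\subsection*{Step 1. The equations}
As in \cite{BCSW}, set
\[
Y=(x_1,x_2-b),\qquad X=Y^{-1}=(y_1,y_2+h),\qquad U=u\circ X,\qquad J=1+\p_2h .
\]
We have $\inf_{t,x}(1-\p_2b)>0$, by continuity on $[0,t_0]$ and by \eqref{boot} afterwards. Lemma \ref{compo} shows that $h,U\in C(\R_+;H^s)$. It also shows that composition with $X$ or $Y$ is bounded on $H^r$, $0\le r\le s$, uniformly in time.

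The chain rule gives $(\p_2f)\circ X=J^{-1}\p_2(f\circ X)$ and $(\p_1f)\circ X=(\p_1-J^{-1}\p_1h\,\p_2)(f\circ X)$. Since $x_2-b$ is transported, $\operatorname{div}u=0$ and $\operatorname{curl}u=-\p_1b$, we recover the system of \cite{BCSW}:
\begin{equation}\label{system}
\p_th=U_2-U_1\p_1h,\qquad\operatorname{div}U=\{h,U_1\},\qquad\operatorname{curl}U=-\p_1h+\{h,U_2\}.
\end{equation}
Here $\{h,f\}=\p_1h\,\p_2f-\p_2h\,\p_1f=\p_2(f\p_1h)-\p_1(f\p_2h)$. From $\Delta U_2=\p_2\operatorname{div}U+\p_1\operatorname{curl}U$ we obtain
\[
\Delta\p_th=-\p_1^2h+\p_1\operatorname{div}V,\qquad V=U_2\nabla^\perp h-U_1\nabla h,
\]
where $\nabla^\perp=(-\p_2,\p_1)$. That is,
\begin{equation}\label{heq}
\p_t\wh h+\theta^2\wh h=\frac{\xi_1}{|\xi|^2}\,\xi\cdot\wh V .
\end{equation}

Write $\zeta=\xi-\eta$, and set
\[
Q(\xi)=\int\min(|\zeta|,|\eta|)\,|\wh U(\zeta)|\,|\wh h(\eta)|\,d\eta,\qquad\Omega=\{4|\zeta|\le\min(|\xi|,|\eta|)\}.
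\]
Since $|\zeta\wedge\eta|=|\xi\wedge\eta|\le|\xi|\min(|\zeta|,|\eta|)$, the last two equations in \eqref{system} give
\begin{equation}\label{ell}
\bigl|\wh U-\wh{\cR^\perp\cR_1h}\bigr|\lesssim Q .
\end{equation}
For the same reason, $U_2\nabla^\perp h$ contributes $O(\theta Q)$ to \eqref{heq}. The term $-U_1\nabla h$ has symbol $-i\xi_1\,\xi\cdot\eta/|\xi|^2$. Outside $\Omega$ we have $|\eta|\le5|\zeta|$. On $\Omega$ we use $|\xi\cdot\eta/|\xi|^2-1|\le|\zeta|/|\xi|$. Therefore
\begin{equation}\label{para}
\p_t\wh h+\theta^2\wh h=-\frac{i\xi_1}{(2\pi)^2}\int\mathbf 1_\Omega\,\wh{U_1}(\zeta)\wh h(\eta)\,d\eta+O(\theta Q).
\end{equation}

\subsection*{Step 2. The coefficients}
We claim that
\begin{equation}\label{coef}
[h(t)]\to0,\qquad[U]+[\theta h]\in L^2(0,\infty),\qquad\|\p_1U_1\|_\cA\in L^1(0,\infty).
\end{equation}
We have $\p_1h=J\,(\p_1b)\circ X$, and $H^{s-1}$ is an algebra. Hence $\|\p_1h\|_{s-1}+\|\nabla U\|_{s-1}\lesssim\|\nabla u\|_{s-1}$. The first two claims now follow from \eqref{interp} and \eqref{facts}.

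Next, $\p_1U_1=F+\p_1h\,(\p_2u_1)\circ X$ with $F=-(\p_2u_2)\circ X$. The second term is bounded in $H^{s-1}$ by $C\|u\|_s^2$, which is integrable. For the first,
\[
\|F\|_{s-1}\lesssim(1+t)^{-1},\qquad\|\p_1F\|_0\lesssim|\theta^3b|_2+\|\p_1h\|_{L^\infty}|u_2|_2\lesssim D_*^{1/2}+(1+t)^{-3/2}.
\]
By \eqref{interp}, \eqref{facts} and H\"older's inequality, $\int_t^{2t}\|F\|_\cA\lesssim t^{-\nu/2}$ for $t\ge1$. This proves \eqref{coef}.

\subsection*{Step 3. Commutator and product estimates}
Let $M=\fm w$ and $\Phi(\xi)=\xi_1M(\xi)^2$. The set $\Omega$ is symmetric in $\xi,\eta$, and $U_1$ is real. So the first term in \eqref{para} contributes to \eqref{keyineq} at most
\[
C\iint_\Omega|\Phi(\xi)-\Phi(\eta)|\,|\wh{U_1}(\zeta)|\,|\wh h(\eta)|\,|\wh h(\xi)|\,d\eta\,d\xi .
\]
Suppose that $2|\zeta_1|\le\max(|\xi_1|,|\eta_1|)$. Then $\theta$ and $M$ vary by bounded factors on the segment $[\eta,\xi]$. As $|\p_1\Phi|\lesssim M^2$ and $|\p_2\Phi|\lesssim\theta M^2$, we get
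\[
|\Phi(\xi)-\Phi(\eta)|\lesssim M(\xi)M(\eta)\bigl(|\zeta_1|+\theta_\xi|\zeta|\bigr).
\]
Otherwise $|\xi_1|,|\eta_1|\le2|\zeta_1|$, and
\[
|\Phi(\xi)|\lesssim M(\xi)M(\eta)|\xi_1|\Bigl(1+\frac{|\eta_1|}{|\xi_1|}\Bigr)^{1+\kappa}\lesssim M(\xi)M(\eta)|\zeta_1|\Bigl(1+\frac{|\zeta_1|}{|\xi_1|}\Bigr)^\kappa .
\]
The same holds with $\xi$ and $\eta$ exchanged, and \eqref{young} applies in each case. For the term $O(\theta Q)$ we use $\theta w\le(\theta+\mu)v$, with $v$ from Lemma \ref{vw}. Altogether, for every $\mu>0$,
\begin{equation}\label{pair}
\bigl|\langle\p_th+\theta^2h,M^2h\rangle\bigr|\lesssim\|\p_1U_1\|_\cA\cE^2+[U]\cE\cD+\|\fm vQ\|_{L^2}(\cD+\mu\cE).
\end{equation}

To estimate $Q$, apply \eqref{vpoint} with $\alpha$ the longer of $\zeta,\eta$, and bound the minimum there by $\theta_\eta$. Since $\fm(\xi)\lesssim\fm(\alpha)$, \eqref{young} and \eqref{ell} give
\begin{equation}\label{Qest}
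\begin{aligned}
\|\fm vQ\|_{L^2}&\lesssim\|vU\|_\fm\bigl([h]+\mu^{-1}[\theta h]\bigr)+[U]\bigl(\cE+\mu^{-1}\cD\bigr),\\
\|vU\|_\fm&\lesssim\cD+\|\fm vQ\|_{L^2}.
\end{aligned}
\end{equation}
The constants in this step depend only on $s,\kappa$. All terms are finite, because $v$ and $\fm$ are bounded.

\subsection*{Step 4. Large times}
Let $\eps=\eps(s,\kappa)$ be small. Choose $T_1$ with $[h]\le\eps$ for $t\ge T_1$. At such a time, take
\[
\mu=\eps^{-1}\bigl([U]+[\theta h]\bigr).
\]
The term $\|vU\|_\fm$ in \eqref{Qest} can be absorbed, and $\|\fm vQ\|_{L^2}\lesssim\eps(\cD+\mu\cE)$. Then \eqref{pair} gives \eqref{keyineq} with $a=C(\|\p_1U_1\|_\cA+\mu^2)$, which is integrable by \eqref{coef}. For small data we can take $T_1=0$, and this proves the last sentence of the proposition.

\subsection*{Step 5. Bounded times}
On $[0,T_1]$ we take $\mu=1$, so that $v\le8w(1)\theta^{-\kappa}$. By \eqref{pair} and \eqref{Qest}, it suffices to prove $\|vU\|_\fm\lesssim\cE$ with a constant independent of the weights. By \eqref{energy}, $\|h\|_0$ is bounded below on $[0,T_1]$, so $w(1)\lesssim\cE$. It is thus enough to show that
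\begin{equation}\label{fin}
\|vU\|_\fm\lesssim w(1)+\cE .
\end{equation}
On $\{|\xi|\le1\}$ this follows from \eqref{ell}, since $Q$ is bounded and $\theta^{-\kappa}$ is locally square integrable.

For $|\xi|\ge1$, put $Z=U_1+iU_2$. The weights are even, so it suffices to estimate $Z$. The last two equations in \eqref{system} read $(1-i\p_1h)\p_2Z=\p_1h-iJ\p_1Z$. Hence
\[
\p_2Z=g_0+g_1\p_2h,\qquad g_0=\frac{\p_1h-i\p_1Z}{1-i\p_1h},\qquad g_1=\frac{-i\p_1Z}{1-i\p_1h}.
\]
By Lemma \ref{alg} and the continuity of inversion, $\p_1Z,g_0,g_1\in C([0,T_1];\cH)$. Choose the envelope $\ell_*$ so that $\ell_*\p_1Z$, $\ell_*g_0$ and $\ell_*g_1$ are bounded in $\cH$ on $[0,T_1]$.

We must estimate $\nabla Z$ with the weight
\[
\frac{\fm v}{\jb\xi}\lesssim w(1)\,\ell_*\,\theta^{-\kappa}\jb\xi^{s-1}.
\]
The terms $\p_1Z$ and $g_0$ contribute $O(w(1))$. In $g_1\p_2h$, let $\zeta$ be the frequency of $g_1$ and $\eta$ that of $h$. Where $|\eta|\le2|\zeta|$, \eqref{ratio} and \eqref{young} give the bound $Cw(1)\|\ell_*g_1\|_\cH[h]$. Where $|\eta|>2|\zeta|$, we have $\fm(\xi)|\eta|/\jb\xi\lesssim\fm(\eta)$, and \eqref{vpoint} and \eqref{young} give the bound $C\|g_1\|_\cA\cE$. This proves \eqref{fin} and Proposition \ref{key}. \qed

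\section{Linear decay}\label{sec:lin}

\begin{lemma}\label{lin}
Let $r\ge0$ and $h_0\in H^r$.

\textup{(i)} For $\gamma>0$, \eqref{cone} is equivalent to $\|S(t)h_0\|_r=O(t^{-\gamma})$.

\textup{(ii)} Let $h_0\in L^1_h(H_v^{r+1/2})$ and $m=\int h_0\,dy_1$. Then $S(t)h_0$ and its velocity satisfy \eqref{limits}. For each fixed $t_0$,
\[
\|\theta^j(S(t-t_0)h_0-B_t)\|_r=o(t^{-\frac14-\frac j2}),\qquad j=0,1,2 .
\]
Moreover, $\|\ell S(t)h_0\|_r=O(t^{-1/4})$ for some envelope $\ell$.
\end{lemma}

\begin{proof}
(i) With $F(\lambda)=\|\mathbf 1_{\theta\le\lambda}h_0\|_r^2$, we have
\[
e^{-2}F(t^{-1/2})\le\|S(t)h_0\|_r^2\le F(t^{-1/2})+\sum_{k\ge0}e^{-2\cdot4^k}F(2^{k+1}t^{-1/2}).
\]

(ii) Let $G(\xi_2)$ be the $L^1_{y_1}$ norm of the vertical Fourier transform of $h_0$. By Minkowski's inequality, $\jb{\xi_2}^{r+1/2}G\in L^2$. For almost every $\xi_2$, the function $\wh{h_0}(\cdot,\xi_2)$ is continuous, bounded by $G(\xi_2)$, and equal to $\wh m(\xi_2)$ at zero.

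The part of $S(t)h_0$ in $\{\theta>\frac12\}$ decays exponentially. Elsewhere, substitute $\xi_1=|\xi_2|z/\sqrt t$. Then $|\xi|\simeq|\xi_2|$, $\frac34z^2\le t\theta^2\le z^2$, and $t\theta^2\to z^2$. Dominated convergence gives
\[
t^{j+\frac12}\|\theta^jS(t)h_0\|_r^2\to\frac1{2\pi}\int_\R z^{2j}e^{-2z^2}dz\;\||\p_2|^{1/2}m\|_{H^r}^2 .
\]
The integral equals $\sqrt{\pi/2}$ times $1,\frac14,\frac3{16}$ for $j=0,1,2$. The extra factor $|\xi_2|/|\xi|$ in $u_1$ tends to $1$. This proves \eqref{limits}. The same substitution and dominated convergence prove the convergence to $B_t$. Finally, take $\ell$ with $\ell h_0\in H^r$ and $\ell(|\xi_2|)\jb{\xi_2}^{r+1/2}G\in L^2$.
\end{proof}

\section{Nonlinear decay}\label{sec:nonlin}

\subsection{The two-sided estimate}
Let $b$ be bounded and monotone, $0<\sigma<\frac32$ and $\kappa=\max(\sigma-1,0)$. Let $\fm$ be a radial weight satisfying \eqref{restr}, or any radial weight if the datum is small. We prove that
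\begin{equation}\label{twom}
\begin{gathered}
\|h(t')\|_\fm\lesssim\|h(t)\|_\fm\qquad(t\le t'),\\
\int_0^T(1+t)^{\sigma-1}\|h\|_\fm^2\,dt\simeq\int_0^T(1+t)^{\sigma-1}\|S(t)h_0\|_\fm^2\,dt\qquad(T\ge1).
\end{gathered}
\end{equation}
The choice $\fm=(1+\varrho)^r$ gives \eqref{two}, because $\|b\|_r\simeq\|h\|_r$. The constants will not depend on $\fm$, so by monotone convergence we may assume that $\fm$ is bounded.

Put $E=\|h\|_\fm^2$ and $D=\|\theta h\|_\fm^2$. With $w=1$, \eqref{keyineq} gives $-3D-2aE\le E'\le-D+2aE$. Hence
\[
E(t)\simeq E(t')+\int_t^{t'}D\qquad(t\le t').
\]
This proves the first claim. Since $D\le E$, we also have $E\simeq E(0)$ on $[0,1]$. Let $\omega(t)=(1+\min(t,T))^\sigma$. By Fubini's theorem,
\[
\int_0^T(1+t)^{\sigma-1}E\,dt\simeq E(0)+\int_0^T\omega'E\,dt\simeq\omega(T)E(T)+\int_0^T\omega D\,dt=:I .
\]
Let $w^2=\omega(\theta^{-2})$. Since $\int_0^T(1+t)^{\sigma-1}e^{-2t\theta^2}dt\simeq w^2$, it remains to show that $I\simeq\|wh_0\|_\fm^2$.

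\emph{Upper bound.} Let $W^2=\omega(\max(\theta^{-2},t/4))$. For each $t$, $W$ is an angular weight, and $\p_tW^2\le\frac\sigma4\theta^2W^2\le\frac12\theta^2W^2$. By \eqref{keyineq},
\[
\tfrac d{dt}\|Wh\|_\fm^2+\tfrac12\|\theta Wh\|_\fm^2\le2a\|Wh\|_\fm^2 .
\]
As $W|_{t=0}=w$ and $W^2\gtrsim\omega(t)$, Gronwall's lemma gives $I\lesssim\|wh_0\|_\fm^2$.

\emph{Lower bound.} Now let $W=w\exp(2\min(t\theta^2,1))$, which is again an angular weight. Where $t\theta^2<1$, we have $\p_tW^2=4\theta^2W^2$. Elsewhere, $\p_tW^2=0$ and $W^2\le e^4\omega(t)$. By \eqref{keyineq},
\[
\tfrac d{dt}\|Wh\|_\fm^2\ge\bigl\langle(\p_tW^2-3\theta^2W^2)\fm^2h,h\bigr\rangle-2a\|Wh\|_\fm^2\ge-3e^4\omega D-2a\|Wh\|_\fm^2 .
\]
Integrating over $[0,T]$ and using $W^2\le e^4\omega(T)$, we get $\|wh_0\|_\fm^2\lesssim I$. This proves \eqref{twom}.

\smallskip
Both $\|h(t)\|_\fm$ and $\|S(t)h_0\|_\fm$ are nonincreasing up to a constant. Each integral in \eqref{twom} therefore controls $T^\sigma$ times the corresponding squared norm at time $T$. For $0\le2\gamma<\sigma$, we conclude that
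\begin{equation}\label{iff}
\|h(t)\|_\fm=O(t^{-\gamma})\iff\|S(t)h_0\|_\fm=O(t^{-\gamma}),
\end{equation}
and likewise with $o$ in place of $O$. Since $\|S(t)h_0\|_s\to0$, the case $\gamma=0$ shows that $\|b(t)\|_s\to0$.

\subsection{Decay of the velocity}
For large times $C_0([b]+|b|_2)\le\frac14$; for small data this holds at all times. As $[\theta^3b]^2\lesssim D_*$, \eqref{E2} then gives
\begin{equation}\label{E2b}
\tfrac d{dt}|\theta^2b|_r^2+|\theta^3b|_r^2\le CD_*|b|_r^2 .
\end{equation}
By \eqref{facts}, $|b|_r\le\beta:=C\|b(t/2)\|_r$ on $[t/2,t]$. By \eqref{hold}, the function
\[
z(\tau)=|\theta^2b(\tau)|_r^2-C\beta^2\int_{t/2}^\tau D_*
\]
satisfies $z'\le-z_+^{3/2}/\beta$ there. Hence $z(t)\le16\beta^2t^{-2}$, and $|u_2(t)|_r\lesssim\beta/t$ by \eqref{facts}. We apply this at the levels $0$ and $r$, and use $\|u\|_r^2\le\|b\|_r\|u_2\|_r$. This proves \eqref{smooth} for large $t$. For bounded $t$ it follows from \eqref{facts}.

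Together with \eqref{iff} and Lemma \ref{lin}(i), this proves Theorem \ref{comp} for $\gamma<\frac34$.

\begin{proof}[Proof of Theorem \ref{dich}(b)]
The two cases clearly exclude each other. If (I) fails, the solution restarted at the time $t_0$ of Section \ref{sec:bdd} is bounded and monotone. So $\|b(t)\|_s\to0$, and \eqref{smooth} with $r=s$ gives (II).
\end{proof}

\subsection{Proof of Theorem \ref{prof}}
Assume (a), and write $b^L=S(t)h_0$. By Lemma \ref{compo}, $h_0\in L^1_h(H_v^{r+1/2})$. By Lemma \ref{lin}(ii), it suffices to show that
\begin{equation}\label{asym}
\|\theta^j(b-b^L)(t)\|_r=o(t^{-\frac14-\frac j2}),\qquad j=0,1,2 .
\end{equation}

\emph{The density.} Take $\sigma=1$ and $\fm=(1+\varrho)^r\min(\ell,\ell_*)$ in \eqref{iff}. Then $\|h\|_\fm+\|b^L\|_\fm=O(t^{-1/4})$. With $P_n=\mathbf 1_{|\xi|\le n}$, it follows that
\[
\lim_{n\to\infty}\ \sup_{t\ge1}\ t^{1/4}\bigl(\|(1-P_n)h\|_r+\|(1-P_n)b^L\|_r\bigr)=0 .
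\]
By \eqref{smooth}, $|\wh V|\lesssim\|U\|_0\|h\|_1\lesssim(1+t)^{-3/4}$. Also $\|\theta e^{-t\theta^2}\|_{L^2(|\xi|\le n)}\lesssim n(1+t)^{-3/4}$. Duhamel's formula for \eqref{heq} gives $\|P_n(h-b^L)\|_r\le C_nt^{-1/2}$. Finally, $b=h\circ Y$, so Lemma \ref{compo} yields
\[
\|b-h\|_r\le C\|(1-P_n)h\|_r+C_n\|b\|_s\|h\|_0 .
\]
Since $\|b\|_s\to0$, these three bounds prove \eqref{asym} for $j=0$.

\emph{The velocity.} We argue with $|\cdot|_r$; the same proof applies to $|\cdot|_0$. For every $j\ge0$ we have $|\theta^jb^L|_r\lesssim t^{-1/4-j/2}$. By \eqref{Ldec} and (II), $\int_{t/2}^\infty D_*=o(t^{-2})$. So the right-hand side of \eqref{E2b} has integral $o(t^{-5/2})$ over $[t/2,t]$, and $\int_{t/2}^t|\theta^3b|_r^2\lesssim t^{-5/2}$.

Fix $\eps\in(0,\frac12)$. Choose $t'\in[(1-\eps)t,t]$ with $|\theta^3b(t')|_r\le C_\eps t^{-7/4}$. By \eqref{hold} and the case $j=0$, we have $|\theta^2(b-b^L)(t')|_r=o(t^{-5/4})$. Integrating \eqref{E2b} from $t'$ to $t$ gives
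\[
|\theta^2b(t)|_r^2\le|\theta^2b^L(t')|_r^2+o(t^{-5/2})\le|\theta^2b^L(t)|_r^2+(C\eps+o(1))\,t^{-5/2}.
\]
On the other hand,
\[
|\theta^2(b-b^L)|_r^2=|\theta^2b|_r^2-|\theta^2b^L|_r^2-2\langle b-b^L,\theta^4b^L\rangle_{\dot H^r},
\]
and the last term is $o(t^{-5/2})$. As $\eps$ is arbitrary, \eqref{asym} holds for $j=2$. The case $j=1$ follows by interpolation.

\smallskip
Under (b), Lemma \ref{local} shows that $b(t_0)\in L^1_h(H_v^{r+1/2})$, and that $b(t_0)$ and $b_0$ have the same function $m$. We apply (a) from time $t_0$. \qed

\subsection{The endpoint $\gamma=\frac34$}
Cauchy--Schwarz in the horizontal frequency and Young's inequality in the vertical one give, for $0\le l\le s$,
\begin{equation}\label{trace}
\Bigl\|\jb{\xi_2}^l\sup_{\xi_1}\bigl|\wh{f\nabla g}\bigr|\Bigr\|_{L^2_{\xi_2}}\lesssim\|f\|_l\|g\|_2+\|f\|_{3/5}\|g\|_{l+1}.
\end{equation}
Suppose that $\|b\|_r=O(t^{-\gamma})$ for all $\gamma<\frac34$, and that
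\begin{equation}\label{sr}
s-r\ge1,\qquad\frac1{2(s-r)}+\frac2s<\frac43 .
\end{equation}
By \eqref{smooth} and interpolation with $H^s$, the norms $\|U\|_{r+1/2}$, $\|h\|_2$ and $\|U\|_{3/5}$ decay at least with the respective exponents
\[
\tfrac12+\gamma\bigl(1-\tfrac1{2(s-r)}\bigr),\qquad\gamma\bigl(1-\tfrac2s\bigr),\qquad\tfrac12+\tfrac7{10}\gamma .
\]
Taking $\gamma$ close to $\frac34$, we find $\delta>0$ such that
\begin{equation}\label{integ}
\|U\|_{r+1/2}\|h\|_2\lesssim(1+t)^{-1-\delta},\qquad\|U\|_{3/5}+\|U\|_r\lesssim(1+t)^{-1-\delta}.
\end{equation}

Now let $r\le s-\frac32$, which implies \eqref{sr}. Suppose that one of $\|b\|_r$ and $\|S(t)h_0\|_r$ is $O(t^{-3/4})$. Then \eqref{integ} holds, by \eqref{iff}. We have
\[
\int_{\theta\le1/2}\theta^2e^{-2t\theta^2}d\xi_1\lesssim|\xi_2|(1+t)^{-3/2}.
\]
We use \eqref{trace} with $l=r+\frac12$ on $\{\theta\le\frac12\}$, and $\|V\|_r\lesssim\|U\|_r\|h\|_s$ on $\{\theta>\frac12\}$. Duhamel's formula gives
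\[
\|h(t)-S(t)h_0\|_r\lesssim\int_0^t(1+t-\tau)^{-3/4}(1+\tau)^{-1-\delta}\,d\tau\lesssim t^{-3/4}.
\]
So both norms are $O(t^{-3/4})$. With \eqref{smooth} and Lemma \ref{lin}(i), this completes the proof of Theorem \ref{comp}. \qed

\subsection{Proof of Theorem \ref{sharp}}
For (a), set $r=s$ and $\mathcal J=\{1\}$. For (b), set $\mathcal J=\{1,2,\dots\}$. In both cases $k:=r+\frac32>s$. Increasing $s$ while $r$ is fixed only strengthens the claims. We may thus assume that $s<k$ is so close to $k$ that \eqref{sr} holds.

\emph{Step 1. The data.} Let $\psi\in C_c^\infty(\{|\xi|<\frac1{10}\})$ be even and nonnegative, with $\psi(0)>0$. Put $N_j=100^j$, and define $h_0=\eps\phi$ by
\[
\wh\phi(\xi)=\sum_\pm\Bigl(\psi\bigl(\xi\mp(1,1)\bigr)+\sum_{j\in\mathcal J}N_j^{-k}\,\psi\bigl(\xi\mp(-1,N_j)\bigr)\Bigr).
\]
Uniformly for $s\le l<k$, we have $\|\phi\|_l^2\simeq\sum_{j\in\mathcal J}N_j^{2(l-k)}<\infty$. The function $\phi$ satisfies \eqref{cone} with $\gamma=\frac34$. In case (a), $S(t)\phi$ decays exponentially. By Lemma \ref{compo}, $h_0$ comes from a datum with $\|b_0\|_s\lesssim\eps$.

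For small $\eps$ the constants in \eqref{twom} and \eqref{smooth} are uniform. So the two bounds \eqref{integ} hold with constants $C\eps^2$ and $C\eps$. Since $k\le s+1$, \eqref{twom} also gives $\|h(t)\|_l\lesssim\eps\|\phi\|_l$, uniformly for $s\le l<k$. The functions $h^0=S(t)\phi$ and $U^0=\cR^\perp\cR_1h^0$ satisfy the same bounds without the powers of $\eps$.

\emph{Step 2. A necessary condition.} Let $\mathcal B(U,h)(\xi_2)$ be the Fourier transform of $V_2=U_2\p_1h-U_1\p_2h$ at $(0,\xi_2)$. Set
\[
\Gamma=\int_0^\infty\mathcal B(U,h)\,dt,\qquad\Gamma^0=\int_0^\infty\mathcal B(U^0,h^0)\,dt .
\]
We have $V\in L^1(\R_+\times\R^2)$, and $\wh{h_0}=0$ for $|\xi_1|<\frac12$. By Duhamel's formula for \eqref{heq} and dominated convergence,
\[
\sqrt t\;\wh h\bigl(t,z\xi_2/\sqrt t,\xi_2\bigr)\to ze^{-z^2}\Gamma(\xi_2)\qquad(z\in\R,\ \xi_2\ge1).
\]
Fatou's lemma gives, for $0\le r'\le s$,
\begin{equation}\label{fatou}
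\liminf_{t\to\infty}t^{3/2}\|b(t)\|_{r'}^2\gtrsim\int_1^\infty\xi_2^{2r'+1}|\Gamma(\xi_2)|^2\,d\xi_2 .
\end{equation}

\emph{Step 3. The quadratic approximation.} We claim that, as $\eps\to0$,
\begin{equation}\label{approx}
\bigl\|\jb{\xi_2}^{l-1}(\eps^{-2}\Gamma-\Gamma^0)\bigr\|_{L^2}\le o(1)\,\|\phi\|_l\qquad\text{uniformly for }s\le l<k .
\end{equation}
By \eqref{trace} and Step 1, the times $t\ge t_1$ contribute at most $Ct_1^{-\delta}\|\phi\|_l$. It therefore suffices to treat a fixed interval $[0,t_1]$. Since $\wh{U^0}$ is supported in $\{|\xi_1|\le2\}$,
\[
\mathcal B(U,h)-\eps^2\mathcal B(U^0,h^0)=\mathcal B(U-\eps U^0,h)+\eps\,\mathcal B\bigl(U^0,\mathbf 1_{|\xi_1|\le2}(h-\eps h^0)\bigr).
\]
As $H^{l-1}$ is an algebra and $l-1<s$, we have $\|V\|_{l-1}\lesssim\eps^2\|\phi\|_l$. On $\{|\xi_1|\le2\}$ we have $\theta\jb\xi\le3$. So \eqref{heq} and \eqref{ell} give
\[
\|\mathbf 1_{|\xi_1|\le2}(h-\eps h^0)\|_l\le C(t_1)\eps^2\|\phi\|_l,\qquad\|U-\eps U^0\|_0\le C(t_1)\eps^2 .
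\]
Interpolation with $\|U-\eps U^0\|_s\lesssim\eps$ gives $\|U-\eps U^0\|_{k-1}=o(\eps)$. Now \eqref{trace} proves \eqref{approx}.

\emph{Step 4. The main term.} Integrating in time, we find
\[
\Gamma^0(\xi_2)=\frac{-i}{(2\pi)^2}\int_{\zeta+\eta=(0,\xi_2)}\frac{\zeta_1\,\zeta\cdot\eta}{|\zeta|^2}\;\frac{\wh\phi(\zeta)\wh\phi(\eta)}{\theta_\zeta^2+\theta_\eta^2}\,d\zeta .
\]
Let $j\in\mathcal J$ and $|\xi_2-N_j-1|\le\frac15$. Only the pairs with $\zeta$ near $(1,1)$ and $\eta$ near $(-1,N_j)$ contribute, together with their transposes. Their combined symbol is
\[
\frac{\zeta_1\,\zeta\cdot\eta}{\theta_\zeta^2+\theta_\eta^2}\Bigl(\frac1{|\zeta|^2}-\frac1{|\eta|^2}\Bigr)\gtrsim N_j .
\]
Thus $|\Gamma^0(\xi_2)|\gtrsim N_j^{1-k}(\psi*\psi)(0,\xi_2-N_j-1)$, and $\|\xi_2^{l-1}\Gamma^0\|_{L^2(1,\infty)}\gtrsim\|\phi\|_l$. By \eqref{approx}, for every sufficiently small $\eps$,
\[
\|\xi_2^{l-1}\Gamma\|_{L^2(1,\infty)}\gtrsim\eps^2\|\phi\|_l\qquad(s\le l<k).
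\]
In case (a), $\Gamma\not\equiv0$ on $(1,\infty)$, and we use \eqref{fatou} with $r'=0$. In case (b), $\|\phi\|_l\to\infty$ as $l\uparrow k$. Since $k-1=r+\frac12$, the right-hand side of \eqref{fatou} is infinite for $r'=r$. \qed

\appendix

\section{Composition by the isopycnal coordinates}

For $g\in H^s$, let $X_g(y)=(y_1,y_2+g(y))$. Thus $Y=X_{-b}$ and $X=X_h$.

\begin{lemma}\label{compo}
Let $\mathcal G=\{g:\|g\|_s\le R,\ 1+\p_2g\ge1/R\}$, where $R\ge1$. For $g\in\mathcal G$ we have $X_g^{-1}=X_{g^*}$, and $g\mapsto g^*$ is continuous in $H^s$. Uniformly for $g,g'\in\mathcal G$,
\begin{gather*}
\|g^*\|_s\lesssim\|g\|_s,\qquad\|g^*\|_{L^1_h(H^k_v)}\lesssim\|g\|_{L^1_h(H^k_v)}\quad(k>0),\\
\|f\circ X_g\|_r\simeq\|f\|_r\quad(0\le r\le s),\qquad\|f\circ X_g-f\circ X_{g'}\|_s\lesssim\|f\|_{s+1}\|g-g'\|_s .
\end{gather*}
\end{lemma}

\begin{proof}
For $0\le\tau\le1$, the functions $g_\tau=g\circ X_{\tau g}^{-1}$ and $f_\tau=f\circ X_{\tau g}^{-1}$ solve
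\[
\p_\tau g_\tau+g_\tau\p_2g_\tau=0,\qquad\p_\tau f_\tau+g_\tau\p_2f_\tau=0 .
\]
Moreover, $g^*=-g_1$ and $\|\nabla g_\tau\|_{L^\infty}\le R\|\nabla g\|_{L^\infty}$. We use three classical facts; see \cite{K} and \cite[Chapters 3 and 4]{BCD}.
\begin{itemize}
\item Burgers' equation is well posed in $H^s(\R^2)$, with continuous dependence on the data, as long as the gradient stays bounded.
\item In any dimension and for $k>0$, the $H^k$ norm of its solution grows at most by the factor $C\exp(C\int\|\nabla g_\tau\|_{L^\infty}d\tau)$.
\item For $0\le r\le s$, the $H^r$ norm of a solution of the linear transport equation changes at most by the factor $C\exp(C\int\|g_\tau\|_s\,d\tau)$.
\end{itemize}
The second fact extends to $C^1$ data by mollification. We apply it in the plane, and on each vertical line. This gives the continuity and the first three estimates. For the last one, write
\[
f\circ X_g-f\circ X_{g'}=(g-g')\int_0^1(\p_2f)\circ X_{\tau g+(1-\tau)g'}\,d\tau,
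\]
and use that $\mathcal G$ is convex and $H^s$ is an algebra.
\end{proof}

\section{Localization and the conserved areas}

\begin{lemma}\label{local}
Let $b_0\in H^s$ and $\jb xb_0\in L^2$. For $t<T^*$ and $0\le k<s/2$, we have $b(t)\in L^1_h(H^k_v)$. The function \eqref{casimir} is unchanged when $\rho_0$ is replaced by $\rho(t)$.
\end{lemma}

\begin{proof}
Choose $d<1$ with $d(1-k/s)>\frac12$, and let $\chi=\min(\jb x,n)^d$. The weights $\chi^2$ belong to the Muckenhoupt class $A_2$ uniformly in $n$. The Riesz transforms are therefore uniformly bounded on $L^2(\chi^2dx)$ \cite{CF}. Hence $\frac d{dt}\|\chi b\|_0\lesssim(1+\|u\|_{L^\infty})\|\chi b\|_0$, and so $\jb x^db(t)\in L^2$. Interpolation on vertical lines and H\"older's inequality give
\[
\|b\|_{L^1_h(H^k_v)}\lesssim\|\jb{x_1}^{-d(1-k/s)}\|_{L^2(\R)}\,\|\jb x^db\|_0^{1-k/s}\,\|b\|_s^{k/s}<\infty .
\]

Let $\varphi\in C_c^\infty(\R)$ and $f(t,x)=\int_{x_2-b}^{x_2}\varphi$. The pairing of $\varphi$ with the area function at time $t$ is $\int f(t,x)\,dx$. The function $f$ is supported in a horizontal strip and bounded by $C|b|$. It solves
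\[
\p_tf+\operatorname{div}(uf)=\varphi(x_2)u_2 .
\]
Test this equation with $\chi_0(x_1/n)$, where $\chi_0\in C_c^\infty(\R)$ and $\chi_0(0)=1$. The flux term is $O(1/n)$, since $uf\in L^1$. The source term is $-\langle b,F_n\rangle$, where $F_n=\theta^2\bigl(\chi_0(x_1/n)\varphi(x_2)\bigr)$. We have
\[
\int|\wh{F_n}|^2d\xi_2\lesssim|\xi_1|\,n^2\,|\wh{\chi_0}(n\xi_1)|^2 .
\]
So $F_n$ is bounded in $L^2$, and its Fourier mass concentrates on $\{\xi_1=0\}$. Thus $F_n\rightharpoonup0$. Integrating in time and letting $n\to\infty$ shows that $\int f\,dx$ is constant.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BCM} R. Bianchini, D. C\'ordoba, L. Mart\'inez-Zoroa, \emph{Non existence and strong ill-posedness in $H^2$ for the stable IPM equation}, arXiv:2410.01297.
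\bibitem{BCP} R. Bianchini, T. Crin-Barat, M. Paicu, \emph{Relaxation approximation and asymptotic stability of stratified solutions to the IPM equation}, Arch. Ration. Mech. Anal. 248 (2024).
\bibitem{BCSW} R. Bianchini, T. Crin-Barat, L.-Y. Shou, S. Wang, \emph{Sharp asymptotic stability of the IPM equation in $\R^2$ via isopycnal coordinates}, arXiv:2611.06241.
\bibitem{BJPW} R. Bianchini, M. J. Jo, J. Park, S. Wang, \emph{Sharp asymptotic stability of the incompressible porous media equation}, arXiv:2505.05165.
\bibitem{Bb} L. H. Brandenburg, \emph{On identifying the maximal ideals in Banach algebras}, J. Math. Anal. Appl. 50 (1975), 489--510.
\bibitem{Br} L. Brandolese, \emph{Characterization of solutions to dissipative systems with sharp algebraic decay}, arXiv:1509.05928.
\bibitem{CF} R. Coifman, C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.
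\bibitem{CGO} D. C\'ordoba, F. Gancedo, R. Orive, \emph{Analytical behavior of two-dimensional incompressible flow in porous media}, J. Math. Phys. 48 (2007), 065206.
\bibitem{DGL} A.-L. Dalibard, J. Guillod, A. Leblond, \emph{Long-time behavior of the Stokes-transport system in a channel}, arXiv:2306.00780.
\bibitem{E} T. M. Elgindi, \emph{On the asymptotic stability of stationary solutions of the inviscid incompressible porous medium equation}, Arch. Ration. Mech. Anal. 225 (2017), 573--599.
\bibitem{JK} M. J. Jo, J. Kim, \emph{Quantitative asymptotic stability of the quasi-linearly stratified densities in the IPM equation with the sharp decay rates}, arXiv:2210.11437.
\bibitem{K} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Ration. Mech. Anal. 58 (1975), 181--205.
\bibitem{KY} A. Kiselev, Y. Yao, \emph{Small scale formations in the incompressible porous media equation}, Arch. Ration. Mech. Anal. 247 (2023).
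\bibitem{LL} S. Li, Y. Li, \emph{Sharp asymptotic stability of the incompressible porous medium equation on the whole plane}, arXiv:2611.14130.
\bibitem{P} J. Park, \emph{Stability analysis of the incompressible porous media equation and the Stokes transport system via energy structure}, arXiv:2403.14187.
\bibitem{Sc} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 88 (1985), 209--222.
\bibitem{Sk} Z. Skal\'ak, \emph{On the characterization of the Navier--Stokes flows with the power-like energy decay}, J. Math. Fluid Mech. 16 (2014), 431--446.
\bibitem{W} M. Wiegner, \emph{Decay results for weak solutions of the Navier--Stokes equations on $\R^n$}, J. London Math. Soc. 35 (1987), 303--313.
\end{thebibliography}

\end{document}
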